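\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Curv}{\mathcal{R}}
\DeclareMathOperator{\Pfaff}{Pfaff}
\DeclareMathOperator{\tr}{tr}

\title[Global Conformal Invariants via Plane Waves]{Global Conformal Invariants of Submanifolds via Plane Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mondino and Nguyen classified the conformally invariant integrals over submanifolds whose integrand is a polynomial in the second fundamental form plus a polynomial in the intrinsic curvature. Only the traceless second fundamental form, the Weyl tensor and the Chern--Gauss--Bonnet integrand can occur. Their proof rests on a theorem which Alexakis established in two long papers. We give a short and elementary proof of the whole classification, including that theorem of Alexakis, by testing conformal invariance on plane wave perturbations of a flat torus. The method also applies to contractions mixing the intrinsic, normal and extrinsic curvatures.
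\end{abstract}

\maketitle

\section{Introduction}

Let $(\M^m,g)$ be a closed submanifold of a Riemannian manifold $(\bar\M^n,\bar g)$, with intrinsic curvature $R$, normal curvature $R^\perp$ and second fundamental form $h$. Multiplying these tensors and contracting all the indices produces functions on $\M$. The integral of a linear combination of such functions is called a \emph{global conformal invariant} if, for every submanifold, it depends only on the conformal class of $\bar g$. The model case is the Willmore energy of a surface. It combines the integral of $|h^\circ|^2$, where $h^\circ$ is the traceless part of $h$, with the integral of the Gauss curvature. The first is invariant for a pointwise reason and the second for a topological one.

Mondino and Nguyen \cite[Theorem 4.2]{MN} proved that these are the only two mechanisms when $m$ is even and the integrand has the form $P_1(g,h)+P_2(g,R)$. Namely, $P_1$ is a polynomial in $h^\circ$, and $P_2$ is a polynomial in the Weyl tensor plus a multiple of the Pfaffian. The purpose of this note is to give a simple, self-contained proof of their result (see Theorem \ref{thm:main}).

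\medskip

The difficulty lies in the statement about $P_2$, which \cite{MN} quotes from Alexakis \cite[Theorem 1]{AlexI}. It is the derivative-free case of the Deser--Schwimmer conjecture \cite{DS}, later settled in general in \cite{AlexBook}. The proof of this case fills the papers \cite{AlexI,AlexII}. The first derives a ``super divergence formula'' by iterated integration by parts, and the second uses it to determine the coefficients of $P_2$ through a multiple induction. Earlier, Gilkey \cite{Gil} had treated integrals independent of the metric, and Branson, Gilkey and Pohjanpelto \cite{BGP} had treated locally conformally flat metrics. A different approach, which works modulo total derivatives and builds on computations of BRST and Lie algebra cohomology, is due to Boulanger, Fran\c{c}ois and Lazzarini \cite{Bou,BFL}. For recent work on submanifold invariants containing derivatives of the curvatures, which we do not consider, see \cite{CKLTY}.

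\medskip

We reprove the derivative-free theorem of Alexakis in Section \ref{sec:intrinsic}, as follows. The derivative of $P_2$ in the directions complementary to the Weyl tensors is encoded by a function $F$ of $m-1$ vectors, quadratic in each of them. One test on the torus shows that $F$ vanishes when the vectors are linearly dependent. By the Gram--Schmidt process, $F$ is then a multiple of their Gram determinant. So a single number measures the failure of $P_2$ to be a polynomial in the Weyl tensor, and a multiple of the Pfaffian cancels that number. Apart from textbook formulas for the curvature, the only result we quote is the Chern--Gauss--Bonnet theorem.

Several of the ideas have precedents. Testing on plane waves with linearly dependent frequencies is classical in compensated compactness and in the theory of null Lagrangians \cite{Tar,BCO}. Gram determinants of momenta and polarizations are known to physicists as Lovelock-type vertices, see for instance \cite{FKM}, and coordinate reflections are a standard tool in Gilkey's invariance theory. We use the round sphere as in \cite{AlexII}, and we separate $P_1$ from $P_2$ with conformal factors constant along $\M$, as in \cite{MN}. The contribution here is the reduction of the classification to Lemmas \ref{lem:wave} and \ref{lem:gram}.

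The proof of the Mondino--Nguyen theorem is completed in Section \ref{sec:sub}. In Section \ref{sec:mixed}, which is not needed for that proof, we show that the same test removes the hypothesis that the integrand splits (see Theorem \ref{thm:mixed}).

\section{Background Material}

Throughout, $m=2r\geq 2$ and $n>m$ are fixed. We write $\delta$ for the Euclidean metric and $e_1,\dots,e_m$ for the standard basis of $\R^m$. We identify vectors with covectors, and set $\T^m=\R^m/(2\pi\Z)^m$.

\subsection{Complete contractions and global conformal invariants}

A \emph{geometric scalar quantity} $P(g,R,R^\perp,h)$ of weight $-m$ is a linear combination of complete contractions of $d_1$ factors $R$, $d_2$ factors $R^\perp$ and $d_3$ factors $h$, where $2d_1+2d_2+d_3=m$. Tangential indices are contracted in pairs, and so are normal ones. In orthonormal frames, $P$ is an $O(m)\times O(n-m)$-invariant polynomial in the components of the three tensors. We identify $P$ with this polynomial and often omit $g$.

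\begin{definition}
The integral $\int_\M P\,d\mu_g$ is a \emph{global conformal invariant} if it is unchanged when $\bar g$ is replaced by $e^{2\phi}\bar g$, for every Riemannian manifold $(\bar\M^n,\bar g)$, every closed orientable immersed submanifold $\M^m$ and every $\phi\in C^\infty(\bar\M)$. If the density $P\,d\mu_g$ is itself unchanged, $P$ is a \emph{pointwise conformal invariant}.
\end{definition}

\subsection{Algebraic curvature tensors}

Let $\Curv$ be the space of $4$-tensors on $\R^m$ with the symmetries of the Riemann tensor. The Kulkarni--Nomizu product of two symmetric $2$-tensors is the element of $\Curv$ given by
\[
(S\odot T)_{ijkl}=S_{ik}T_{jl}+S_{jl}T_{ik}-S_{il}T_{jk}-S_{jk}T_{il}.
\]
Every $R\in\Curv$ decomposes as $R=W+S\odot\delta$, where $S$ is symmetric and $W$ is the Weyl part of $R$ (zero if $m=2$). For $u,v\in\R^m$ put $v^2=v\otimes v$, $u\wedge v=u\otimes v-v\otimes u$ and
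\[
\rho(u,v):=u^2\odot v^2=(u\wedge v)\otimes(u\wedge v).
\]
The tensors $v^2$ span the symmetric $2$-tensors, and \emph{the tensors $\rho(u,v)$ span $\Curv$}. Indeed, an element of $\Curv$ orthogonal to all of them has vanishing sectional curvatures, so it is zero.

\subsection{Riemannian and submanifold geometry}

We choose signs so that $R_{1212}$ is a sectional curvature. In coordinates, the metric $\delta+\gamma$ has curvature
\begin{equation}\label{eq:lin}
R_{ijkl}=\tfrac12\big(\partial_j\partial_k\gamma_{il}+\partial_i\partial_l\gamma_{jk}-\partial_i\partial_k\gamma_{jl}-\partial_j\partial_l\gamma_{ik}\big)+O(|\partial\gamma|^2).
\end{equation}
For $\gamma=2\cos(u\cdot x)\,v^2$ the linear term equals $\cos(u\cdot x)\,\rho(u,v)$.

Replace $\bar g$ by $e^{2\phi}\bar g$ and multiply all orthonormal frames by $e^{-\phi}$. Then $d\mu_g$ is multiplied by $e^{m\phi}$, and the components of the curvatures change as follows (see \cite[\S 1.J]{Besse}):
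\begin{equation}\label{eq:conf}
\begin{gathered}
R\mapsto e^{-2\phi}\Big[R-\big(\nabla^2\phi-d\phi\otimes d\phi+\tfrac12|d\phi|^2g\big)\odot g\Big],\\
h\mapsto e^{-\phi}\big[h-g\otimes(\bar\nabla\phi)^\perp\big],\qquad R^\perp\mapsto e^{-2\phi}R^\perp .
\end{gathered}
\end{equation}
In the first line only $\phi|_\M$ appears. The exponential factors cancel in any density $P\,d\mu_g$ with $P$ of weight $-m$. In particular, every complete contraction of weight $-m$ of $W$, $R^\perp$ and $h^\circ:=h-\frac1m g\otimes\tr_gh$ is a pointwise conformal invariant.

Finally, the Pfaffian $\Pfaff(R)$ is a linear combination of complete contractions of $r$ factors $R$. The Chern--Gauss--Bonnet theorem \cite{Chern} states that
\begin{equation}\label{eq:CGB}
\int_\M\Pfaff(R)\,d\mu_g=\kappa_m\,\chi(\M)
\end{equation}
for every closed orientable $(\M^m,g)$, where $\kappa_m\neq0$ is a normalizing constant.

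\section{Global Conformal Invariants of Riemannian Manifolds}\label{sec:intrinsic}

Let $\mathcal G$ be the vector space of $O(m)$-invariant homogeneous polynomials $P$ of degree $r$ on $\Curv$ such that, for every closed orientable $(\M^m,g)$, the integral $\int_\M P(R)\,d\mu_g$ depends only on the conformal class of $g$. By \eqref{eq:CGB}, $\Pfaff\in\mathcal G$.

\begin{theorem}[Alexakis]\label{thm:intrinsic}
For every $P\in\mathcal G$ there is $c\in\R$ such that $\tilde P:=P-c\Pfaff$ satisfies $\tilde P(R)=\tilde P(W)$ for all $R\in\Curv$.
\end{theorem}

Given $P\in\mathcal G$, let $p$ be the symmetric $r$-linear form with $p(R,\dots,R)=P(R)$, and define a function of $2r-1=m-1$ vectors in $\R^m$ by
\[
F_P(\xi,u_1,v_1,\dots,u_{r-1},v_{r-1}):=p\big(\xi^2\odot\delta,\ \rho(u_1,v_1),\dots,\rho(u_{r-1},v_{r-1})\big).
\]
It is $O(m)$-invariant, and it is a quadratic form in each of its arguments.

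\begin{lemma}\label{lem:wave}
$F_P$ vanishes whenever its arguments are linearly dependent.
\end{lemma}

\begin{proof}
For $r=1$ this says that $F_P(0)=0$, so let $r\geq2$. Differentiating the integral of $P$ for the metrics $e^{2s\phi}g$ at $s=0$, and using \eqref{eq:conf}, we get
\begin{equation}\label{eq:var}
\int_\M p\big(\nabla^2\phi\odot g,R,\dots,R\big)\,d\mu_g=0 .
\end{equation}
Take $u_a\in\Z^m$ and $v_a\in\R^m$ for $a=1,\dots,r-1$, and put $\xi=\sum_au_a$. For small $t\in\R^{r-1}$ we apply \eqref{eq:var} on $\T^m$ to
\begin{equation}\label{eq:test}
g=\delta+2\sum_a t_a\cos(u_a\cdot x)\,v_a^2,\qquad \phi=\cos(\xi\cdot x).
\end{equation}
By \eqref{eq:lin},
\[
R=\sum_a t_a\cos(u_a\cdot x)\,\rho(u_a,v_a)+O(|t|^2),\qquad \nabla^2\phi=-\cos(\xi\cdot x)\,\xi^2+O(|t|).
\]
Each of the $r-1$ factors $R$ in \eqref{eq:var} vanishes at $t=0$. So the Taylor coefficient of $t_1\cdots t_{r-1}$ involves only the leading terms above, with the frame and the volume form taken at $t=0$. Its vanishing reads
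\[
(r-1)!\;F_P(\xi,u_1,v_1,\dots,u_{r-1},v_{r-1})\int_{\T^m}\cos(\xi\cdot x)\prod_a\cos(u_a\cdot x)\,dx=0 .
\]
The integral is positive: when the cosines are expanded in exponentials, every term has nonnegative integral, and $e^{-i\xi\cdot x}\prod_ae^{iu_a\cdot x}=1$. Hence
\begin{equation}\label{eq:sum}
F_P\Big(\sum_au_a,\,u_1,v_1,\dots,u_{r-1},v_{r-1}\Big)=0 .
\end{equation}
Since the left side is a polynomial, \eqref{eq:sum} extends from $u_a\in\Z^m$ to $u_a\in\R^m$.

Suppose now that $\xi=\sum_a(\alpha_au_a+\beta_av_a)$ with all $\alpha_a\neq0$. Replacing $(u_a,v_a)$ by $(\alpha_au_a+\beta_av_a,\ v_a/\alpha_a)$ does not change $u_a\wedge v_a$, so $F_P$ vanishes by \eqref{eq:sum}. This covers all tuples satisfying a linear relation with no zero coefficient. Any dependent tuple is a limit of such tuples: if $\sum_i c_iw_i=0$ and $c_j\neq0$, replace the zero coefficients by $\varepsilon$ and $w_j$ by $w_j-\frac{\varepsilon}{c_j}\sum_{i:\,c_i=0}w_i$. The lemma follows by continuity.
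\end{proof}

\begin{lemma}\label{lem:gram}
Let $F(w_1,\dots,w_{m-1})$ be an $O(m)$-invariant function of $m-1$ vectors in $\R^m$ which is a quadratic form in each of them and vanishes when they are linearly dependent. Then
\[
F(w_1,\dots,w_{m-1})=F(e_1,\dots,e_{m-1})\,\det(w_i\cdot w_j).
\]
\end{lemma}

\begin{proof}
Fix all the arguments but one, let $E$ be their span, and let $q$ be the quadratic form in the remaining argument. Then $q=0$ on $E$. The isometry equal to $1$ on $E$ and $-1$ on $E^\perp$ fixes the other arguments, so $q(w'+w'')=q(w'-w'')$ for $w'\in E$ and $w''\in E^\perp$. The parallelogram law now gives
\[
q(w'+w'')=q(w')+q(w'')=q(w'').
\]
Thus $F$, like the Gram determinant, is unchanged when we add to one argument a linear combination of the others. By the Gram--Schmidt process we may assume the $w_i$ orthogonal, and by homogeneity orthonormal. The formula then follows from $O(m)$-invariance.
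\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intrinsic}]
Consider the linear functional $\lambda(P):=F_P(e_1,\dots,e_{m-1})$ on $\mathcal G$. If $\lambda(P)=0$, then $F_P\equiv0$ by the two lemmas. Since the tensors $\xi^2$ span the symmetric $2$-tensors and the $\rho(u,v)$ span $\Curv$, it follows that
\[
p(S\odot\delta,R,\dots,R)=0\qquad\text{for all symmetric $S$ and all }R\in\Curv .
\]
So the derivative of $P$ in every direction $S\odot\delta$ vanishes everywhere, and $P(R)=P(W)$.

The Pfaffian does not have this last property, because the round sphere $S^m$ has $W=0$ and $\chi(S^m)=2$. Therefore $\lambda(\Pfaff)\neq0$. For an arbitrary $P\in\mathcal G$ we take $c=\lambda(P)/\lambda(\Pfaff)$ and apply the first paragraph to $P-c\Pfaff$.
\end{proof}

\section{Global Conformal Invariants of Submanifolds}\label{sec:sub}

We can now prove the classification, in any codimension.

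\begin{theorem}[Mondino--Nguyen]\label{thm:main}
Let $m$ be even and let $P=P_1(g,h)+P_2(g,R)$, where $P_1$ and $P_2$ are linear combinations of complete contractions of weight $-m$ of $h$ and of $R$ respectively. Suppose that $\int_\M P\,d\mu_g$ is a global conformal invariant. Then so are $\int_\M P_1\,d\mu_g$ and $\int_\M P_2\,d\mu_g$. Moreover:

i) $P_1(g,h)=P_1(g,h^\circ)$. Thus $P_1$ is a pointwise conformal invariant, and a linear combination of complete contractions of $m$ factors $h^\circ$.

ii) There is $c\in\R$ such that
\[
P_2(g,R)=\tilde P_2(g,W)+c\Pfaff(R),
\]
where $\tilde P_2(g,W)$ is a pointwise conformal invariant, and a linear combination of complete contractions of $m/2$ factors $W$.
\end{theorem}

\begin{proof}
Let $A$ be any symmetric $2$-tensor on $\R^m$ with values in $\R^{n-m}$. For a small ball $B\subset\R^{n-m}$ about the origin, give $\T^m\times B$ the metric
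\[
\bar g=(\delta_{ij}-2\,y\cdot A_{ij})\,dx^idx^j+|dy|^2 .
\]
The submanifold $\{y=0\}$ is flat, with $h_{ij}^\alpha=-\frac12\partial_{y^\alpha}\bar g_{ij}=A^\alpha_{ij}$. The function $\phi=\frac1m\,y\cdot\tr A$ vanishes on it. By \eqref{eq:conf}, passing to $e^{2\phi}\bar g$ leaves the induced metric unchanged and turns $A$ into $A^\circ$. Both integrands are constant, so invariance of the integral gives $P_1(A)=P_1(A^\circ)$. This proves i).

It follows that $\int_\M P_1\,d\mu_g$ is a global conformal invariant, and by subtraction so is $\int_\M P_2\,d\mu_g$. Any closed orientable $(\M^m,g)$ is a slice of the product $\M\times\R^{n-m}$, and any function on $\M$ extends to this product. Hence $P_2\in\mathcal G$. Theorem \ref{thm:intrinsic} gives ii) with $\tilde P_2=P_2-c\Pfaff$, which is a linear combination of complete contractions because $P_2$ and $\Pfaff$ are.
\end{proof}

\begin{remark}
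For $m=2$ the theorem says that $P$ is a linear combination of $|h^\circ|^2$ and the Gauss curvature. In codimension one this is the characterization of the Willmore energy in \cite[Theorem 3.1]{MN}.
\end{remark}

\section{Mixed Contractions}\label{sec:mixed}

We close by allowing arbitrary complete contractions of $R$, $R^\perp$ and $h$. As before, contractions with a volume form are excluded.

\begin{theorem}\label{thm:mixed}
Let $P(g,R,R^\perp,h)$ be a geometric scalar quantity of weight $-m$. Its integral is a global conformal invariant if and only if
\[
P=Q(g,W,R^\perp,h^\circ)+c\Pfaff(R),
\]
where $c\in\R$ and $Q$ is a linear combination of complete contractions of weight $-m$.
\end{theorem}

\begin{proof}
Sufficiency follows from \eqref{eq:conf} and \eqref{eq:CGB}. For necessity, take on $\T^m$ a metric $g$, a $1$-form $\omega$ with values in $\mathfrak{so}(n-m)$, and a symmetric $2$-tensor field $A$ with values in $\R^{n-m}$. Give $\T^m\times B$ the metric
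\[
\bar g=g-2\,y\cdot A+|dy+\omega y|^2 .
\]
The Christoffel symbols at $y=0$ show that this slice has induced metric $g$, normal connection $d+\omega$ and second fundamental form $A$. In particular $R^\perp=d\omega+\omega\wedge\omega$.

Varying the conformal factor in the direction $\phi=y\cdot\psi(x)$ gives $\int\partial_hP[g\otimes\psi]\,d\mu_g=0$ for every $\psi\colon\T^m\to\R^{n-m}$, so the integrand vanishes. Every algebraic triple $(R,R^\perp,h)$ occurs at a point: near $x=0$ take $g_{ij}=\delta_{ij}-\frac13R_{ikjl}x^kx^l$, $\omega_j=\frac12x^iR^\perp_{ij}$ and $A=h$. Therefore $P$ depends on $h$ only through $h^\circ$.

Varying in a direction $\phi=\phi(x)$ gives instead
\begin{equation}\label{eq:var2}
\int_{\T^m}\partial_RP\,[\nabla^2\phi\odot g]\,d\mu_g=0 .
\end{equation}
Write $P=\sum_dP_d$, where $P_d$ has degrees $d=(d_1,d_2,d_3)$ in $(R,R^\perp,h)$. Fix $d$ with $d_1\geq1$ and $(d_2,d_3)\neq(0,0)$, and let $p_d$ be the multilinear form of $P_d$, symmetric in each of the three groups of arguments. Take $g$ as in \eqref{eq:test}, with $d_1-1$ waves, and
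\[
\omega=\sum_{b=1}^{d_2}t'_b\sin(u'_b\cdot x)\,v'_b\otimes E_b,\qquad
A=\sum_{\ell=1}^{d_3}t''_\ell\cos(u''_\ell\cdot x)\,A_\ell ,
\]
with $u_b',u''_\ell\in\Z^m$ and arbitrary constant $v'_b$, $E_b$, $A_\ell$. Let $\phi=\cos(\xi\cdot x)$, where $\xi$ is the sum of all the $u_a$, $u'_b$ and $u''_\ell$.

A term $P_f$ contributes to \eqref{eq:var2} monomials of degree at least $f_1-1$ in $t$, at least $f_2$ in $t'$, and exactly $f_3$ in $t''$. Since $2f_1+2f_2+f_3=m$, only $f=d$ contributes to the product of all the parameters, and only through leading terms. As in Lemma \ref{lem:wave}, we conclude that
\[
F:=p_d\big(\xi^2\odot\delta,\ (\rho(u_a,v_a))_a\,;\ ((u'_b\wedge v'_b)\otimes E_b)_b\,;\ (A_\ell)_\ell\big)
\]
vanishes for this value of $\xi$.

We claim that $F\equiv0$. If $d_3>0$, the free choice of $u''_1$ makes $\xi$ an arbitrary lattice vector, and the claim follows since $F$ is a polynomial. If $d_3=0$, then for fixed $E_b$ the function $F$ is an $O(m)$-invariant function of the vectors $\xi,u_a,v_a,u'_b,v'_b$. The end of the proof of Lemma \ref{lem:wave} shows that it vanishes when they are linearly dependent. Now $F$ is \emph{linear} in $v'_1$. It vanishes for $v'_1$ in the span $E$ of the other vectors, and the reflection used in Lemma \ref{lem:gram} shows that it vanishes for $v_1'\in E^\perp$. The claim follows.

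By multilinearity, the derivative of $P_d$ in every direction $S\odot\delta$ vanishes. So $P_d=P_d(W,R^\perp,h^\circ)$ for all $d\neq(r,0,0)$, the case $d_1=0$ being trivial, and these terms are pointwise conformal invariants. The remaining term $P_{(r,0,0)}$ then belongs to $\mathcal G$, and Theorem \ref{thm:intrinsic} applies to it.
\end{proof}

\end{document}
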